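# Pell's equation and the rigidity of Dehn fillings in hyperbolic 4-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed hyperbolic 3-manifold is *rigid* if every discrete faithful representation of its fundamental group into $\mathrm{SO}_0(4,1)$ preserves a copy of $\mathbb H^3$. Francaviglia and Porti proved that infinitely many Dehn fillings of a hyperbolic two-bridge knot are rigid. We show that only $O(\log L)$ of the fillings of length at most $L$ can fail to be rigid, and that this bound is optimal. Apart from finitely many slopes, the $p/q$-filling of the figure-eight knot is non-rigid exactly when $p^2-12q^2=1$. It then has exactly one non-Fuchsian discrete faithful representation up to conjugacy, which is quasi-Fuchsian and isolated.

## 1. Introduction

### 1.1. Motivation

Let $N$ be a closed orientable hyperbolic 3-manifold. The inclusion $\mathbb H^3\subset\mathbb H^4$ turns its holonomy into a representation $\pi_1N\to G=\mathrm{SO}_0(4,1)$, whose conjugates under $\mathrm{Isom}(\mathbb H^4)$ we call *Fuchsian*. By Mostow's theorem, these are the only discrete faithful representations that preserve a copy of $\mathbb H^3$. There may be others, for instance those obtained by bending along a totally geodesic surface [JM].

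We say that $N$ is *rigid* if every discrete faithful representation $\pi_1N\to G$ is Fuchsian, and *locally rigid* if every representation close to a Fuchsian one is Fuchsian.

Kapovich [K1] found the first locally rigid manifolds among the Dehn fillings of two-bridge knots, and Scannell [S] extended his method. Francaviglia and Porti [FP] then proved two results for a hyperbolic two-bridge knot: *almost all* fillings are locally rigid, and *infinitely many* are rigid. This leaves the following question.

**Question 1.1.** Which Dehn fillings of a hyperbolic two-bridge knot are rigid? Are all but finitely many of them rigid?

### 1.2. Results

We regard a slope $\gamma$ as a primitive vector of the cusp lattice of the knot exterior $M$, and write $M(\gamma)$ for the filling.

**Theorem A.** *Let $M$ be the exterior of a hyperbolic two-bridge knot. There are two perpendicular lines through the origin of the cusp plane, and a constant $C$, such that $M(\gamma)$ is rigid whenever the distance from $\gamma$ to both lines exceeds $C/|\gamma|$. In particular, the number of non-rigid fillings with $|\gamma|\le L$ is $O(\log L)$.*

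For the figure-eight knot we determine the representations themselves.

**Theorem B.** *Let $M$ be the exterior of the figure-eight knot. For all but finitely many slopes $p/q$, the discrete faithful representations $\pi_1M(p/q)\to G$ form*

- *one conjugacy class under $\mathrm{Isom}(\mathbb H^4)$ if $p^2-12q^2\neq1$;*
- *exactly two conjugacy classes if $p^2-12q^2=1$.*

The positive solutions of this Pell equation are $7/2,\ 97/28,\ 1351/390,\dots$, and they grow geometrically. So the second part of Question 1.1 has a negative answer, and the count in Theorem A is optimal.

**Remark 1.2.** The condition that comes out of the proof is $0<p^2-12q^2<\pi^2/6$. The only integer in this interval is $1$.

**Remark 1.3.** The finite set of exceptions in Theorem B is not made explicit. For other two-bridge knots, we do not decide whether the set of non-rigid fillings is infinite.

### 1.3. Geometry of the second representation

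**Theorem C.** *For every sufficiently large solution of $p^2-12q^2=1$, the non-Fuchsian representation $\rho$ of Theorem B has the following properties.*

1. *It is conjugate to a Fuchsian representation by a quasiconformal homeomorphism of $S^3$, and the quotient of $\mathbb H^4$ by its image is diffeomorphic to $M(p/q)\times\mathbb R$.*
2. *Its conjugacy class is open and closed in $\mathrm{Hom}(\pi_1M(p/q),G)$, and so is the Fuchsian class.*

These manifolds are non-Haken [T], so no bending is involved. They are locally rigid without being rigid, and their quasi-Fuchsian space consists of two points.

Apanasov [A] constructed nonstandard uniformizable conformal structures on certain closed hyperbolic 3-manifolds by a different method. The closest phenomenon known to us is in projective geometry: Ballas, Danciger, Lee and Marquis [BDLM] have announced that many hyperbolic Dehn fillings carry a second convex projective structure.

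### 1.4. Strategy

The main idea comes from Choi, Lee and Marquis [CLM]. To fill a cusp inside a larger Lie group, they encode representations by Cartan matrices, use a parameter carried by a loop of the diagram to make the determinant vanish, and obtain fillings that converge to the cusped orbifold.

We replace their reflections by half-turns and their Cartan matrix by a Gram matrix with $2\times2$ blocks. The loop parameter becomes a rotation, and the determinant vanishes along a surface of representations. The filling relation selects one point of this surface. The signature of the Gram matrix at that point produces the inequality of Remark 1.2.

The reduction to representations near the complete structure follows the outline of [FP].

### 1.5. Organization of the paper

Section 2 collects background. Section 3 describes limits of discrete representations, and Section 4 proves the estimate behind Theorem A. Sections 5 and 6 contain the computation for the figure-eight knot. Section 7 fills the cusp, and Section 8 proves the theorems.

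## 2. Preliminary

### 2.1. The cusp

Let $V=\mathbb R^{3,1}$ and $W=V\oplus\mathbb Rn$ with $\langle n,n\rangle=1$. We identify $\mathfrak g=\mathfrak{so}(W)$ with $\Lambda^2W$ by $(x\wedge y)v=\langle y,v\rangle x-\langle x,v\rangle y$. Thus $\mathfrak g=\mathfrak{so}(3,1)\oplus(V\wedge n)$.

Let $M$ be the exterior of a hyperbolic two-bridge knot, and let $\rho_0:\Gamma=\pi_1M\to \mathrm{SO}_0(3,1)$ be its holonomy. The group $\Gamma$ has a presentation with two conjugate meridians $\mu,\mu'$ and one relator. Let $P=\langle\mu,\lambda\rangle$ be the peripheral subgroup.

Choose $o\in\mathbb H^3$ on the boundary of an embedded cusp. Let $\nu_0$ be the unit vector at $o$ pointing into the cusp, and put $w_0=o+\nu_0$. We identify $P_{\mathbb R}=P\otimes\mathbb R$ with the Euclidean plane $\{o,\nu_0\}^\perp\subset V$ in such a way that
$$\rho_0(x)=\exp X_0(x),\qquad X_0(x)=x\wedge w_0\qquad(x\in P).$$
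For a sequence $\rho_k\to\rho_0$, taking logarithms gives linear maps $X_k:P_{\mathbb R}\to\mathfrak g$ with commuting values. They satisfy $\rho_k|_P=\exp X_k$ and $X_k\to X_0$.

### 2.2. Hyperbolic Dehn filling

We use the following forms of Thurston's theorem [T, NZ, K2].

**(T1)** Let $\gamma_k$ be distinct slopes and $\Gamma_k=\pi_1M(\gamma_k)$. For large $k$, the manifold $M(\gamma_k)$ is hyperbolic and $P$ has infinite cyclic image in $\Gamma_k$. The holonomies $\mathrm{hol}_k:\Gamma\to\mathrm{SO}_0(3,1)$ can be chosen to converge to $\rho_0$ both algebraically and geometrically.

In particular, each nontrivial element of $\Gamma$ survives in $\Gamma_k$ for large $k$. Also, virtually nilpotent subgroups of $\Gamma_k$ are cyclic.

**(T2)** The space $H^1(\Gamma;\mathfrak{so}(3,1))$ is the tangent line to a smooth complex curve of characters. The square $u^2$ of the complex length of $\mu$ is a local coordinate on this curve. If $P\subset\mathbb C$ is normalized by $\mu=1$, the complex length of $x\in P$ is $xu+O(u^3)$.

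The trace of $x$ on $V$ is therefore $4+\mathrm{Re}(x^2u^2)+O(|u|^4)$. Consequently:

$$\text{the differentials of the traces of }\mu,\lambda,\mu\lambda\text{ have no common kernel in }H^1(\Gamma;\mathfrak{so}(3,1)).\tag{2.1}$$

### 2.3. Cohomology with coefficients in $V$

The cocycles $P\to V$ are the maps $x\mapsto\frac{e^{X_0(x)}-1}{X_0(x)}\psi(x)$, where $\psi:P_{\mathbb R}\to V$ is linear and $X_0(x)\psi(y)=X_0(y)\psi(x)$. This condition says that
$$\psi(x)\equiv Qx\pmod{\mathbb Rw_0},$$
with $Q$ a symmetric endomorphism of $P_{\mathbb R}$. The cocycle is a coboundary exactly when $Q$ is scalar. It is a coboundary on $\langle\mu\rangle$ exactly when $\mu$ is an eigenvector of $Q$.

**Lemma 2.1** (cf. [K1, S]). *The restriction $H^1(\Gamma;V)\to H^1(\langle\mu\rangle;V)$ is injective, and $\dim H^1(\Gamma;V)\le1$.*

*Proof.* A cocycle that is a coboundary on $\langle\mu\rangle$ is also one on the conjugate subgroup $\langle\mu'\rangle$. Its values at $\mu,\mu'$ then lie in the 4-dimensional space $(\mu-1)V\oplus(\mu'-1)V$. The coboundaries fill this space, because $V^\Gamma=0$. This proves injectivity.

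Hence $H^1(\Gamma;V)$ embeds in the plane $H^1(P;V)$ and meets a line of that plane trivially. ∎

If $H^1(\Gamma;V)\ne0$, we call the two eigenlines of the corresponding $Q$ the *principal lines*.

### 2.4. A slice

For $z\in\mathfrak g^2$, put $\rho_z(\mu)=e^{z_1}\rho_0(\mu)$ and $\rho_z(\mu')=e^{z_2}\rho_0(\mu')$. Choose a complement $T=T^+\oplus T^-$ to the tangent space of the conjugacy orbit, compatible with the splitting of $\mathfrak g$. Every representation near $\rho_0$ is conjugate, by an element near the identity, to some $\rho_z$ with $z\in T$ small.

Let $\Theta(z)$ be the logarithm of the value of the relator under $\rho_z$. Then $\ker d\Theta|_T\cong H^1(\Gamma;\mathfrak g)$. Conjugation by the reflection in $V$ acts by $(z^+,z^-)\mapsto(z^+,-z^-)$.

### 2.5. Peripheral frames

In the next lemma only, we allow $\langle n,n\rangle=\varepsilon=\pm1$.

**Lemma 2.2.** *Let $X_k\to X_0$. Let $x_1^k,x_2^k\in P_{\mathbb R}$ be unit vectors such that $Y_i=X_k(x_i^k)$, for $i=1,2$, have rank two and orthogonal images. After passing to a subsequence, $(x_1^k,x_2^k)$ converges to an orthonormal basis $(x_1,x_2)$, and*
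$$Y_i=e_i\wedge w_i,\qquad w_i=m_i(o+\nu_i).$$
*Here $e_1,e_2$ are orthonormal and orthogonal to $o,w_1,w_2$, and $\nu_i\perp o$. Moreover $e_i\to x_i$, $m_i\to1$ and $\nu_i\to\nu_0$.*

*Suppose that $\langle w_1,w_1\rangle=-\ell^2$ and $\langle w_2,w_2\rangle=\theta^2$ with $\ell\ge0$ and $\theta>0$, so that $Y_1$ and $Y_2$ have eigenvalues $\pm\ell$ and $\pm i\theta$. If $\varepsilon=1$, then*
$$\theta^2/m_2^2-\ell^2/m_1^2=|\nu_1-\nu_2|^2,\tag{2.2}$$
*and so $\limsup\ell/\theta\le1$. If $\varepsilon=-1$, then $\liminf\ell/\theta\ge1$.*

*Proof.* The image of $Y_i$ converges to $\mathrm{span}(x_i,w_0)$, which meets $o^\perp$ in $\mathbb Rx_i$. Take a unit vector $e_i$ in the intersection of the image with $o^\perp$, and put $w_i=-Y_ie_i$. This gives the first paragraph.

The relation $w_1\perp w_2$ means that $\langle\nu_1,\nu_2\rangle=1$. We also have
$$\langle\nu_1,\nu_1\rangle=1-\ell^2/m_1^2,\qquad \langle\nu_2,\nu_2\rangle=1+\theta^2/m_2^2 .$$
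This gives (2.2). If $\varepsilon=-1$, the vectors $\nu_i$ lie in the Lorentzian plane $\{o,e_1,e_2\}^\perp$. Their Gram determinant is then nonpositive, that is, $(1-\ell^2/m_1^2)(1+\theta^2/m_2^2)\le1$. Since $\ell\to0$, the last claim follows. ∎

### 2.6. A criterion for quasi-Fuchsian representations

**Lemma 2.3** (Epstein [E]). *Let $N$ be a closed orientable hyperbolic 3-manifold and $\rho:\pi_1N\to G$ a representation. Suppose there is a $\rho$-equivariant immersion $\widetilde N\to\mathbb H^4$ with principal curvatures in $(-1,1)$. Then $\rho$ is faithful, convex cocompact and quasiconformally conjugate to a Fuchsian representation, and the quotient of $\mathbb H^4$ is diffeomorphic to $N\times\mathbb R$.*

*Proof.* By compactness, the principal curvatures stay away from $\pm1$. The normal exponential map therefore pulls the hyperbolic metric back to a metric on $\widetilde N\times\mathbb R$ that is bilipschitz to $d\varrho^2+\cosh^2\!\varrho\;g_{\mathbb H^3}$. This metric is complete, so the map is a diffeomorphism. We obtain a bilipschitz diffeomorphism of $\mathbb H^4$ conjugating a Fuchsian representation to $\rho$, and it extends quasiconformally to $S^3$. ∎

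## 3. Limits of discrete representations

In this section and the next, $\gamma_k$ are distinct slopes and $\rho_k:\Gamma\to G$ is induced by a discrete faithful representation of $\Gamma_k$. We pass to subsequences freely. The first statement is essentially in [FP, Section 2]; we include a proof.

**Proposition 3.1.** *Up to conjugacy in $\mathrm{Isom}(\mathbb H^4)$, we have $\rho_k\to\rho_0$. There is a neighborhood $O$ of the identity such that $\rho_k(\Gamma)\cap O=\{1\}$ for large $k$.*

*Proof.* Suppose no conjugates of the $\rho_k$ subconverge. Rescaling then gives an action of $\Gamma$ on an $\mathbb R$-tree with no global fixed point [Be, P].

Let $g_1,g_2$ fix an arc of the tree. Then $\rho_k(g_1)$ and $\rho_k(g_2)$ act on the middle of a long geodesic segment as translations, up to an error tending to $0$. So each fixed element of the commutator subgroup of $\langle g_1,g_2\rangle$ moves the midpoint by a distance tending to $0$. By the Margulis lemma, any two such elements commute in $\Gamma_k$ for large $k$, hence in $\Gamma$ by (T1). Thus $\langle g_1,g_2\rangle$ is a metabelian subgroup of $\Gamma$, and so it is abelian.

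This contradicts the theorem of Morgan and Shalen [MS]: for a compact irreducible 3-manifold with incompressible boundary and no essential annulus or torus, every action of the fundamental group on an $\mathbb R$-tree with abelian arc stabilizers has a global fixed point. We may therefore assume that $\rho_k\to\rho_\infty$.

Suppose that $g_k\in\Gamma_k$ is nontrivial and $\rho_k(g_k)\to1$. By the Margulis lemma, $g_k$ commutes with its conjugates by $\mu$ and $\mu'$ for large $k$. Then $\Gamma_k$ normalizes the maximal cyclic subgroup containing $g_k$, which is impossible. This gives $O$. Together with (T1), it shows that $\rho_\infty$ is discrete and faithful.

The group $\rho_\infty(P)\cong\mathbb Z^2$ is parabolic. It acts on $\mathbb R^3$ preserving orientation and translating an invariant plane, so it consists of translations. Hence the images of $\rho_\infty(\mu)-1$ and $\rho_\infty(\mu')-1$ are planes, containing distinct isotropic lines. Their sum is an invariant Lorentzian subspace of dimension at most $4$, whose orthogonal complement is fixed. So $\rho_\infty$ is conjugate into $\mathrm{SO}_0(3,1)$, and by Mostow–Prasad rigidity it is conjugate to $\rho_0$. ∎

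**Proposition 3.2.** *For large $k$, Lemma 2.2 applies with $x_2^k=\gamma_k/|\gamma_k|$ and a suitable $x_1^k$. We have $\ell\ge0$ and $\theta=2\pi/|\gamma_k|$.*

*Proof.* The element $X_k(\gamma_k)$ is nonzero and has trivial exponential, so it is elliptic. Its zero set in $\mathbb H^4$ is preserved by the infinite discrete group $\rho_k(P)$, so it is a plane and not a point. Thus $X_k(\gamma_k)$ generates a rotation, in a positive definite plane $\Pi$, through an angle $2\pi j$ with $j\ge1$.

Its centralizer is $\mathbb RY_2\oplus\mathfrak{so}(\Pi^\perp)$. Choose $x_1^k$ with $Y_1\in\mathfrak{so}(\Pi^\perp)$. Then $Y_1$ has rank two, and it is not elliptic because $\rho_k(P)$ fixes no point. It remains to prove that $j=1$.

Suppose $j\ge2$. Then $\exp X_k$ maps the lattice $P+\mathbb Z\gamma_k/j$, which strictly contains $P$, into $\rho_k(P)$. A nontrivial subgroup of the torus $P_{\mathbb R}/P$ cannot lie in a small neighborhood of $0$. So there are $g_k\in P$ and $x\in P_{\mathbb R}\smallsetminus P$ with $\rho_k(g_k)\to\tau=\exp X_0(x)$.

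The group generated by $\rho_0(\Gamma)$ and $\tau$ meets $O$ trivially. It is therefore a lattice of $\mathrm{SO}_0(3,1)$, and $\tau$ normalizes $\rho_0(\Gamma')$ for some finite index subgroup $\Gamma'\subset\Gamma$.

Let $h\in\Gamma'$ and write $\tau\rho_0(h)\tau^{-1}=\rho_0(h')$. Using $O$ again, we get $g_khg_k^{-1}=h'$ in $\Gamma_k$ for large $k$. So $\mathrm{hol}_k(g_k)$ takes the fixed points of $\mathrm{hol}_k(h)$ to those of $\mathrm{hol}_k(h')$. Applying this to two independent loxodromic elements $h$, we find that $\mathrm{hol}_k(g_k)\to\tau$. Geometric convergence in (T1) gives $\tau\in\rho_0(\Gamma)$, that is, $x\in P$. This is a contradiction. ∎

## 4. A necessary condition for non-rigid fillings

**Proposition 4.1.** *If the $\rho_k$ are not Fuchsian, then $H^1(\Gamma;V)\ne0$. Along a subsequence, the angle between $\gamma_k$ and a principal line is $O(|\gamma_k|^{-2})$.*

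*Proof.* Write $\rho_k=\rho_z$ with $z\in T$, and put $\delta_\pm=|z^\pm|$ and $\delta=\delta_++\delta_-^2$. Since $\rho_k$ is not Fuchsian, $\delta_->0$.

The $\mathfrak{so}(3,1)$-component of $\Theta$ is even in $z^-$, and the other component is odd. Hence $\Theta(z)=0$ gives
$$d\Theta(z^-)=O(\delta\,\delta_-),\qquad d\Theta(z^+)=O(\delta_+^2+\delta_-^2).\tag{4.1}$$
By the first estimate, $z^-/\delta_-$ is within $O(\delta)$ of a unit cocycle in $T^-$. By Lemma 2.1, we may assume that this cocycle does not depend on $k$, and its matrix $Q$ is not scalar. The same parity argument gives, for $|x|\le1$,
$$X_k(x)=\big(X_0(x)+O(\delta)\big)+\delta_-\big(\psi(x)+O(\delta)\big)\wedge n,\tag{4.2}$$
where the first term lies in $\mathfrak{so}(3,1)$ and the second in $V\wedge n$.

In the notation of Lemma 2.2, we have $\langle Y_in,e_i\rangle=m_i\langle\nu_i,n\rangle$ and $\langle Y_1n,e_2\rangle=0$. Divide by $\delta_-$ and pass to the limit using (4.2). We find that $x_1,x_2$ are eigenvectors of $Q$, and that $\langle\nu_1-\nu_2,n\rangle/\delta_-$ tends to the difference of the eigenvalues, which is nonzero. By (2.2), $\delta_-=O(\theta)$ and $\ell=O(\theta)$.

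The traces of $\rho_k(\mu)$, $\rho_k(\lambda)$ and $\rho_k(\mu\lambda)$ are thus $5+O(\theta^2)$, and they are even in $z^-$. By (2.1) and the second estimate in (4.1), we get $\delta_+=O(\delta_+^2+\delta_-^2+\theta^2)$. Hence $\delta=O(\theta^2)$.

Finally, $Y_2$ has rank two, so $Y_2\wedge Y_2=0$. By (4.2), this gives $x_2^k\wedge w_0\wedge Qx_2^k=O(\theta^2)$. Since $Q$ is not scalar and $\theta=2\pi/|\gamma_k|$, the proposition follows. ∎

## 5. Gram matrices for the figure-eight knot

From now on, $M$ is the exterior of the figure-eight knot.

### 5.1. A group of half-turns

We use the involutions attached to a punctured torus, as in Jørgensen [J]. Let
$$\Lambda=\langle\,\mu,\ y_i\ (i\in\mathbb Z)\mid y_i^2=1,\ \ y_{i+3}=y_{i+2}y_iy_{i+2},\ \ \mu y_i\mu^{-1}=y_{i+2}\,\rangle .$$
This is a semidirect product of $\langle y_0\rangle*\langle y_1\rangle*\langle y_2\rangle$ with $\langle\mu\rangle$.

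The elements $g=y_0y_2$ and $h=y_1y_2$ satisfy $\mu g\mu^{-1}=ghg$ and $\mu h\mu^{-1}=hg$. So the index two subgroup $\langle g,h,\mu\rangle$ is the figure-eight knot group $\Gamma$, presented as a punctured torus bundle. It is generated by $\mu$ and $\mu'=y_0\mu y_0=g\mu$, and $\Lambda=\Gamma\rtimes\langle y_0\rangle$.

Put $\kappa=y_0y_2y_1$. Then $\lambda=[g,h]=\kappa^2$ is the longitude, and
$$y_iy_{i+2}y_{i+1}=\kappa^{(-1)^i}.$$
In particular, $\kappa$ commutes with $\mu$.

The automorphism $y_i\mapsto y_{i+1}$ fixes $\mu$ and inverts $\lambda$. It therefore exchanges the slopes $\pm p/q$, and by Mostow–Prasad rigidity $\mu\perp\lambda$. Since the cusp shape is $2\sqrt3\,i$, the element $\mu$ is indeed a meridian. Writing $\kappa=\lambda/2$ in $P_{\mathbb R}$, we have
$$\mu\perp\kappa,\qquad|\kappa|=\sqrt3\,|\mu|.\tag{5.1}$$

### 5.2. Gram data

Write $[\alpha,\alpha']$ for the map $z\mapsto\alpha z+\alpha'\bar z$ of $\mathbb R^2=\mathbb C$. Its transpose is $[\bar\alpha,\alpha']$, its determinant is $|\alpha|^2-|\alpha'|^2$, and
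$$[\alpha,\alpha'][\beta,\beta']=[\alpha\beta+\alpha'\bar\beta',\ \alpha\beta'+\alpha'\bar\beta].$$

A *Gram datum* consists of $A=[\alpha,a]$ and $B=[\beta,-b]$ with $a,b>0$, and a rotation $R=[\omega,0]$ with $\omega=c+is$, such that
$$AB=-(AR+RB)^T,\qquad BA=-(BR+RA)^T.\tag{5.2}$$
These equations amount to
$$a(\bar\beta+\bar\omega)=b(\alpha+\omega),\qquad \alpha\beta-ab+\bar\omega(\bar\alpha+\bar\beta)=0.$$
The first says that $\alpha=a\zeta-\omega$ and $\beta=b\bar\zeta-\omega$ for some $\zeta=\xi+i\eta$. The second then becomes
$$ab(\xi^2+\eta^2-1)=c^2-s^2,\qquad(a-b)c\eta+(a+b)s\xi=3sc.\tag{5.3}$$

Let $U=\mathbb R^2\oplus\mathbb R^2\oplus\mathbb R^2$, with inclusions $E_0,E_1,E_2:\mathbb R^2\to U$. Give $U$ the symmetric form whose doubled Gram blocks $G_{ij}=2E_i^*E_j$ are
$$(G_{ij})=\begin{pmatrix}2&A&-(AR)^T\\A^T&2&B\\-AR&B^T&2\end{pmatrix}.$$
The half-turn $y_i$ in the plane of $E_i$ acts by $y_iE_j=E_j-E_iG_{ij}$.

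Put $E_3=y_2E_0R^T=E_0R^T+E_2A$. Then $G_{23}=A$, and $G_{13}=A^TR^T+BA=-(BR)^T$ by (5.2). So $(E_1,E_2,E_3)$ has the Gram matrix above with $A$ and $B$ exchanged. Repeating this step, we see that $E_i\mapsto E_{i+2}$ defines an isometry $\mu$ of $U$.

We obtain a representation of $\Lambda$ on $U$. Let $A_i=A$ for $i$ even and $A_i=B$ for $i$ odd. Then, for all $i\in\mathbb Z$,
$$\mu E_i=E_{i+2},\qquad G_{i,i+1}=A_i,\qquad G_{i+2,i}=-A_iR,\qquad y_{i+2}E_iR^T=E_{i+3}=E_iR^T+E_{i+2}A_i.\tag{5.4}$$

Taking a Schur complement in the block matrix of $\mu$ gives
$$\det(\tau-\mu)=\det\big((R^T+\tau A)(R^T+\tau B)-\tau^3\big).$$
Put $S=\alpha+\beta$ and $S'=a\omega-b\bar\omega$. For real $\tau$, the matrix on the right is
$$[\,\bar\omega(\bar\omega+\tau S-\tau^2\bar S-\tau^3\omega),\ \tau S'-\tau^2\bar S'\,].$$
With $Y=\tau+\tau^{-1}-2$, we obtain
$$\begin{aligned}\tau^{-3}\det(\tau-\mu)={}&Y\big((c(Y+3)+\mathrm{Re}\,S)^2-(\mathrm{Re}\,S')^2\big)\\&+(Y+4)\big((s(Y+1)-\mathrm{Im}\,S)^2-(\mathrm{Im}\,S')^2\big).\end{aligned}\tag{5.5}$$

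### 5.3. The complete structure

The *base datum* is $a=b=\frac12$, $\zeta=-1+2i$, $\omega=1$. For this datum,
$$A=\begin{pmatrix}-1&-1\\1&-2\end{pmatrix},\qquad B=\begin{pmatrix}-2&1\\-1&-1\end{pmatrix}.$$
Since $\det(4-A^TA)=-3$, the span of $E_0,E_1$ has signature $(3,1)$. The two columns of
$$E_0\begin{pmatrix}1&1\\1&0\end{pmatrix}+E_1\begin{pmatrix}1&0\\2&1\end{pmatrix}+E_2$$
lie in the radical. Hence $U/\mathrm{rad}\,U\cong V$.

By (5.5), $\mu$ is unipotent on $U$. The commutator subgroup of $\Gamma$ contains $g=y_0y_2$, which acts nontrivially on $V$. So we have a nonabelian representation $\Gamma\to\mathrm{SO}_0(3,1)$ with parabolic meridian. By Riley [R], such a representation is unique up to conjugacy in $\mathrm{Isom}(\mathbb H^3)$. We may therefore take it to be $\rho_0$, now extended to $\Lambda$.

### 5.4. Nearby representations

**Proposition 5.1.** *Every representation $\rho:\Gamma\to G$ close to $\rho_0$ extends to a representation of $\Lambda$ close to $\rho_0$. There are a Gram datum close to the base datum and a $\Lambda$-equivariant map $U\to W$ preserving the forms.*

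*Proof.* Put $y=\rho_0(y_0)$. The involution $\iota:(g_1,g_2)\mapsto(yg_2y,yg_1y)$ acts linearly on the coordinate $z$ of Section 2.4 and sends representations to representations. Choose $T$ to be $\iota$-invariant.

On $H^1(\Gamma;\mathfrak g)$, the involution $\iota$ acts as $\kappa$ does. This space injects into $H^1(P;\mathfrak g)$ by (2.1) and Lemma 2.1. There $\kappa$ acts unipotently, because it centralizes $P$ and $\rho_0(\kappa)$ is parabolic. So $\iota$ is trivial on $H^1(\Gamma;\mathfrak g)$, and $d\Theta$ is injective on the anti-invariant part of $T$.

If $\Theta(z)=0$, then $\Theta(\iota z)=0$, and hence $d\Theta(z-\iota z)=O(|z|\,|z-\iota z|)$. For small $z$ this forces $z=\iota z$. Thus $\rho_z$ extends to $\Lambda$ by $y_0\mapsto y$.

Choose orthonormal frames $E_0,E_1$ of the $(-1)$-eigenplanes of $\rho(y_0),\rho(y_1)$, close to the base frames, and put $E_{i+2}=\rho(\mu)E_i$. Then $y_{i+2}E_i=E_{i+3}R_i$, where $R_i$ is a small rotation depending only on the parity of $i$.

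By rotating the odd frames, we arrange that $R_0=R_1=R$. By rotating all frames together, we make the antilinear part $a$ of $A=G_{01}$ real. Let $B=G_{12}$.

Pairing the relation $y_{i+2}E_i=E_{i+3}R$ with $E_{i+2}$ gives $G_{i+2,i}=-A_iR$. Pairing it with $E_{i+1}$ then gives (5.2). Comparing the linear parts of the two equations in (5.2) shows that $b$ is real. The frames $E_0,E_1,E_2$ define the required map. ∎

## 6. The computation

### 6.1. Peripheral eigenvalues

For a Gram datum, define
$$\begin{aligned}F(u,v)={}&\cosh(3u-v)+2\,\mathrm{Re}(\omega\alpha)\cosh(2u-v)+(|\alpha|^2-a^2)\cosh(u-v)\\&+2\,\mathrm{Re}(\omega\bar\alpha)\cosh u+\mathrm{Re}(\alpha^2)+(1-a^2)(c^2-s^2).\end{aligned}$$
Let $F'$ be the same expression with $(\beta,b)$ in place of $(\alpha,a)$. Since $\mathrm{Re}\,\alpha=a\xi-c$, we have
$$F(0,0)=2a^2(\xi^2-c^2).\tag{6.1}$$

**Lemma 6.1.** *If a nonzero complex linear form $f$ on $U$ satisfies $f\mu=e^uf$ and $f\kappa=e^vf$, then $F(u,v)=F'(u,-v)=0$.*

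*Proof.* Put $\tau=e^u$ and $f_i=fE_i$. By (5.4), $f_{i+2}=\tau f_i$ and $\tau f_{i+1}=f_i(R^T+\tau A_i)$. In particular, no $f_i$ vanishes.

Since $\kappa=y_0y_1y_{-1}$, we have
$$\kappa E_{-1}=-y_0E_2R=-(E_2+E_0R^TA^T)R.$$
Apply $f$ and use $f_{-1}=\tau^{-2}f_0(R^T+\tau A)$. This gives
$$f_0\big(\tau R+R^TA^TR+e^{v-u}(\tau^{-1}R^T+A)\big)=0 .$$
For real $u,v$, the matrix in parentheses is
$$[\,\tau\omega+\bar\alpha+e^{v-u}(\tau^{-1}\bar\omega+\alpha),\ a(\bar\omega^2+e^{v-u})\,],$$
and its determinant is $2e^{v-u}F(u,v)$. This identity extends to complex $u,v$, so $F(u,v)=0$. Shifting all indices by one replaces $A$ by $B$ and $\kappa$ by $\kappa^{-1}$, and gives the second equation. ∎

### 6.2. The surface $\Sigma$

Let $\Sigma$ be the set of Gram data near the base datum with $\xi=-c$. On $\Sigma$, the equations (5.3) read
$$ab(\eta^2-s^2)=c^2-s^2,\qquad(a-b)\eta=s(3+a+b).$$
By the implicit function theorem, $\Sigma$ is an analytic surface with coordinates $t=a+b-1$ and $s$. Writing $O_2$ for terms of order at least two, we have
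$$a-b=2s+O_2,\qquad\eta=2-2t+O_2 .$$
The map $s\mapsto-s$ sends $(\alpha,a,\omega)$ to $(\bar\beta,b,\bar\omega)$, so it exchanges $F$ and $F'$.

On $\Sigma$ we have $S=-c(3+t)+is(2+t)$ and $S'=c(a-b)+is(1+t)$. Formula (5.5) becomes
$$\tau^{-3}\det(\tau-\mu)=Y\Big(c^2\big((Y-t)^2-(a-b)^2\big)+s^2(Y+4)(Y-2-2t)\Big).\tag{6.2}$$
The quadratic factor equals $(Y-t)^2-12s^2$, up to terms of order at least three in $(Y,t,s)$.

By (6.1), $F(0,v)=\cosh v-1$ at the base datum. So $\kappa$ is unipotent there, by Lemma 6.1. Near the base datum we thus have a logarithm $X:P_{\mathbb R}\to\mathrm{End}(U)$, depending analytically on the datum.

**Proposition 6.2.** *There are real analytic functions on $\Sigma$,*
$$\sigma_\pm=t\mp2\sqrt3\,s+O_2,\qquad r_\pm=\pm\sqrt3\Big(1+\frac{\sigma_\pm}{12}\Big)+O_2,$$
*with the following properties.*

1. *The joint eigenvalues of $(X(\mu),X(\kappa))$ are $(0,0)$ twice, $\pm\sqrt{\sigma_+}\,(1,r_+)$ and $\pm\sqrt{\sigma_-}\,(1,r_-)$.*
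2. *The radical of $U$ is nonzero, and it carries only the joint eigenvalue $(0,0)$.*
3. *Both $X(\kappa-r_+\mu)$ and $X(\kappa-r_-\mu)$ have rank at most two on $U/\mathrm{rad}\,U$.*

*Proof.* On $\Sigma$ we have $\alpha=-c(1+a)+i(1+s)+O_2$. Up to $O_2$, this gives
$$2\,\mathrm{Re}(\omega\alpha)=-3-t-4s,\qquad|\alpha|^2-a^2=3+t+4s,\qquad2\,\mathrm{Re}(\omega\bar\alpha)=-3-t.$$

The function $F$ is even and vanishes at $(0,0)$. At the base datum, its quadratic part is $(v^2-3u^2)/2$. So any small zero $(u,v)\ne(0,0)$ has $u\ne0$, with $r=v/u$ close to $\pm\sqrt3$.

Put $\sigma=u^2$ and $\Phi=2F(u,ru)/u^2$. This is analytic in $(r,\sigma,t,s)$, and expanding the hyperbolic cosines gives
$$\Phi=r^2-3+(2r-4)t+(8r-12)s+\frac{r^4-24r+33}{12}\,\sigma+O_2(\sigma,t,s).$$
The second equation of Lemma 6.1 is obtained by changing the signs of $r$ and $s$. The half-difference and half-sum of the two equations are
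$$2rt-12s-2r\sigma=O_2,\qquad r^2-3-4t+8rs+\frac{r^4+33}{12}\,\sigma=O_2 .$$
By the implicit function theorem, this system has a unique solution $(r_\pm,\sigma_\pm)$ near $(\pm\sqrt3,0)$. To first order, $\sigma=t-2rs$ and
$$r^2-3=4\sigma-\tfrac72\sigma=\tfrac12\sigma .$$
These are the stated expansions.

In the sector $|t|<|s|$, the quadratic factor of (6.2) has distinct nonzero roots $t\pm2\sqrt3\,s+O_2$. So both solutions occur as eigenvalues, and (1) holds in this sector. It holds on all of $\Sigma$ because the characteristic polynomial of each $X(x)$ is analytic in $(t,s)$.

By (1), $\kappa=y_0y_2y_1$ has a fixed vector. The three frames are independent, so a vector is fixed by $\kappa$ if and only if it is fixed by each $y_i$, that is, if and only if it lies in the radical. Since $r_\pm\ne0$, this proves (2).

If $\sigma_+\sigma_-(\sigma_+-\sigma_-)\ne0$, then $X(\mu)$ has simple eigenvalues on $U/\mathrm{rad}\,U$, and (3) follows from (1). In general, the rank in question is that of the bilinear form $\langle X(x)\,\cdot\,,\cdot\,\rangle$ on $U$. So (3) follows by continuity. ∎

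### 6.3. The filling equations

We use $(\sigma_-,\sigma_+)$ as coordinates on $\Sigma$. Let $p,q>0$ be coprime, and put $\gamma=p\mu+2q\kappa$ and $D=p^2-12q^2$. Note that $D\neq0$. Consider the equations
$$p+2qr_-=0,\qquad(p+2qr_+)^2\sigma_+=-4\pi^2.\tag{6.3}$$
They are equivalent to
$$2r_-^2-6=\frac D{2q^2},\qquad\frac{(r_+-r_-)^2}{12}\,\sigma_+=-\frac{\pi^2}{12q^2}.$$
The left-hand sides are $\sigma_-+O_2$ and $\sigma_++O_2$. The inverse function theorem, together with $|D|\ge1$, gives the following.

**Corollary 6.3.** *If $p/q$ is close enough to $2\sqrt3$, then (6.3) has a unique solution near the base datum. As $p/q\to2\sqrt3$, this solution tends to the base datum, and*
$$\sigma_-\sim\frac D{2q^2},\qquad\sigma_+\sim-\frac{\pi^2}{12q^2}.$$

Suppose that $D>0$, and that Lemma 2.2 is applied with $x_1^k$ parallel to $\kappa-r_+\mu$ and $x_2^k$ parallel to $\kappa-r_-\mu$. By (5.1), these two vectors have asymptotically equal lengths. Proposition 6.2(1) then gives
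$$\frac{\ell^2}{\theta^2}\sim\frac{\sigma_-}{|\sigma_+|}\sim\frac{6D}{\pi^2}.\tag{6.4}$$

## 7. Filling the cusp

**Proposition 7.1.** *Let $\gamma_k$ be distinct slopes, and let $\rho_k:\Gamma\to G$ converge to $\rho_0$. Suppose that Lemma 2.2 applies with $x_2^k=\gamma_k/|\gamma_k|$, $\theta=2\pi/|\gamma_k|$ and $\ell>0$. For large $k$, the representation $\rho_k$ factors through $\Gamma_k$, and the induced representation satisfies the hypothesis of Lemma 2.3.*

*Proof.* Clearly $\rho_k(\gamma_k)=1$. Give the cusp coordinates $(x,\varrho)\in(P_{\mathbb R}/P)\times[0,\infty)$, in which the developing map of $M$ is
$$\mathrm{dev}(x,\varrho)=\exp X_0(x)\,(\cosh\varrho\;o+\sinh\varrho\;\nu_0).$$

*The solid torus.* Since $|\nu_2|>1$, we can define $\varrho_k$ by $\coth\varrho_k=|\nu_2|$, and $\varrho_k\to\infty$. For $0\le\varrho\le\varrho_k$, put
$$o(\varrho)=\cosh\varrho\;o+\sinh\varrho\;\frac{\nu_2}{|\nu_2|},\qquad \Psi(x,\varrho)=\exp X_k(x)\,o(\varrho).$$
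This map is $P$-equivariant. In the coordinates $x=s_1x_1^k+s_2x_2^k$, we have $\partial_{s_i}\Psi=\langle w_i,o(\varrho)\rangle\exp X_k(x)\,e_i$, where
$$\langle w_1,o(\varrho)\rangle=m_1\Big(\frac{\sinh\varrho}{|\nu_2|}-\cosh\varrho\Big)<0,\qquad\langle w_2,o(\varrho)\rangle=-\theta\sinh(\varrho_k-\varrho).$$
So $\Psi$ is an immersion for $\varrho<\varrho_k$.

The point $o(\varrho_k)$ is orthogonal to the plane $\Pi=\mathrm{span}(e_2,w_2)$, and $o'(\varrho_k)\in\Pi$. Therefore
$$\Psi=\sqrt{1+|z|^2}\;e^{s_1Y_1}o(\varrho_k)+z,\qquad z=-\sinh(\varrho_k-\varrho)\,e^{s_2Y_2}o'(\varrho_k)\in\Pi .$$
This is a smooth immersion in the variables $(s_1,z)$, including at $z=0$. Translation by $\gamma_k$ turns $z$ exactly once around the origin. So $\Psi$ descends to an equivariant immersion of the universal cover of a solid torus with meridian $\gamma_k$.

*Principal curvatures.* Let $\nu$ be a unit vector orthogonal to $e_1,e_2,o,\nu_2$. Then $\exp X_k(x)\,\nu$ is a unit normal field of $\Psi$. Since $\nu\perp w_2$, the principal curvatures are
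$$0,\qquad0,\qquad\pm\frac{\langle w_1,\nu\rangle}{\langle w_1,o(\varrho)\rangle}.$$
The vector $w_1$ is timelike and lies in the span of the orthonormal frame $o(\varrho),o'(\varrho),\nu$. So the last ratio has absolute value less than $1$ for all $\varrho\le\varrho_k$.

*The rest of $M$.* Cover $M$ by the cusp $\{\varrho>0\}$ and finitely many small balls that avoid $\{\varrho\ge1\}$. Over each ball, use $\mathrm{dev}$ on one lift and extend it $\rho_k$-equivariantly. Over the cusp, do the same with $\Psi$. Average these maps in $W$ with a fixed partition of unity, and rescale to land in $\mathbb H^4$.

The resulting map is equivariant and equals $\Psi$ for $\varrho\ge1$. Over the compact part of $M$ bounded by the torus $\{\varrho=2\}$, it converges to $\mathrm{dev}$ in the $C^2$ topology. For large $k$, it is therefore an immersion with small principal curvatures there. Together with the solid torus, this gives the required immersion. ∎

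## 8. Proof of the main theorems

### 8.1. Proof of Theorem A

If $H^1(\Gamma;V)=0$, Proposition 4.1 shows that only finitely many fillings are non-rigid, and any two perpendicular lines will do. Otherwise, take the principal lines. If no constant $C$ worked, there would be distinct non-rigid slopes $\gamma_k$ whose distance to these lines, multiplied by $|\gamma_k|$, tends to infinity. This contradicts Proposition 4.1.

The non-rigid slopes with $L\le|\gamma|\le2L$ thus lie in two rectangles centered at the origin, of area bounded independently of $L$. Such a rectangle contains a bounded number of primitive lattice vectors. Indeed, either its lattice points are collinear, or Pick's formula bounds their number. Summing over dyadic ranges gives $O(\log L)$. ∎

### 8.2. Proof of Theorem B

By the symmetry of Section 5.1, we may assume $p,q>0$.

*Necessity and uniqueness.* Let $\rho_k$ be non-Fuchsian discrete faithful representations of distinct fillings $\gamma_k=p\mu+2q\kappa$. By Propositions 3.1 and 5.1, we may assume that $\rho_k\to\rho_0$ and that $\rho_k$ comes with a Gram datum tending to the base datum.

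The map $U\to W$ is onto. Otherwise its image would be an invariant subspace of signature $(3,1)$, and $\rho_k$ would be Fuchsian. Hence $W\cong U/\mathrm{rad}\,U$.

By Proposition 3.2, $X_k(P_{\mathbb R})=\mathrm{span}(Y_1,Y_2)$ kills a nonzero vector. This gives a nonzero linear form on $U$ fixed by $\mu$ and $\kappa$. By Lemma 6.1 and (6.1), the datum lies on $\Sigma$.

The only elements of $\mathrm{span}(Y_1,Y_2)$ of rank at most two are the multiples of $Y_1$ and of $Y_2$. By Proposition 6.2(3), the vectors $\kappa-r_\pm\mu$ are therefore parallel to $x_1^k,x_2^k$ in some order. As $p/q>0$, it is $\kappa-r_-\mu$ that is parallel to $\gamma_k$. This is the first equation of (6.3). The second holds because $X_k(\gamma_k)$ has eigenvalues $\pm2\pi i$. In particular, $p/q\to2\sqrt3$.

Since $Y_1$ has real eigenvalues, $\sigma_-\ge0$. So $D>0$ by Corollary 6.3. By (6.4) and Lemma 2.2, $\limsup 6D/\pi^2\le1$. As $\pi^2/6<2$, we conclude that $D=1$ for large $k$.

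The Gram datum is the unique solution of (6.3), and it determines $\rho_k$ up to conjugacy in $\mathrm{Isom}(\mathbb H^4)$. Thus, with finitely many exceptions, a filling has at most one non-Fuchsian class, and has none unless $D=1$.

*Existence.* Let $(p,q)$ run through the positive solutions of $D=1$, and take the Gram data given by Corollary 6.3. The span of $E_0,E_1$ has signature $(3,1)$. Its orthogonal complement in $U$ carries a form that tends to zero and has rank at most one, by Proposition 6.2(2).

We can therefore realize the frames in $V\oplus\mathbb Rn$, with $\langle n,n\rangle=\varepsilon=\pm1$, so that they converge to the base frames and $E_0,E_1$ span $V$. If the form on the complement vanishes, we take $\varepsilon=-1$ and let $\Lambda$ fix $n$.

The resulting representations $\rho_k$ converge to $\rho_0$. This is clear for the half-turns, and for $\mu$ on $V$. It follows that $\rho_k(\mu)n\to\pm n$, and the sign is $+$ because the eigenvalues of $\rho_k(\mu)$ are close to $1$.

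Since $\sigma_+<0<\sigma_-$, the element $X_k(\mu)$ has five distinct eigenvalues. So $X_k(\kappa-r_+\mu)$ and $X_k(\kappa-r_-\mu)$ have rank two and orthogonal images. Lemma 2.2 applies with $\ell>0$, and (6.3) gives $x_2^k=\gamma_k/|\gamma_k|$ and $\theta=2\pi/|\gamma_k|$.

By (6.4), $\ell^2/\theta^2\to6/\pi^2<1$. Lemma 2.2 therefore excludes $\varepsilon=-1$ for large $k$. Hence $\rho_k$ takes values in $G$, and the frames span $W$. By Proposition 7.1 and Lemma 2.3, $\rho_k$ induces a discrete faithful representation of $\Gamma_k$.

Suppose this representation were Fuchsian. Its unique fixed line would be $\Lambda$-invariant and close to $\mathbb Rn$. It would then be fixed pointwise by every $y_i$, and hence orthogonal to all the frames. This is impossible, since the frames span $W$. ∎

### 8.3. Proof of Theorem C

Assertion (1) follows from Proposition 7.1 and Lemma 2.3.

Both representations are convex cocompact, so all nearby representations are discrete and faithful. By Theorem B, each of these belongs to one of the two conjugacy classes. It is therefore enough to show that both classes are closed.

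Let $\rho$ be either representation, and suppose that $g_j\rho g_j^{-1}$ converges. The generators then move the points $g_j^{-1}o$ a bounded distance under $\rho$. Since $\rho$ fixes no point at infinity, the sequence $g_j$ is bounded, and the limit is conjugate to $\rho$. This proves (2). ∎
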